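\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\bQ{\mathbb{Q}}
\newcommand\SI{\mathbb{S}}
\newcommand\orb{\mathcal{O}}
\newcommand\bv{\mathbf{v}}
\newcommand\cC{\mathcal{C}}
\newcommand\cL{\mathcal{L}}
\newcommand\CN{\mathcal{N}}
\newcommand\Aut{\mathbf{Aut}}
\newcommand\SL{\mathsf{SL}}
\newcommand\GL{\mathsf{GL}}
\newcommand\Cp{\mathrm{Cap}}
\newcommand\eps{\epsilon}

\begin{document}

\title[Quasi-joined ends by convex analysis]
{The convex but nonproperly convex radial ends of real projective orbifolds:
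a short proof and a correction of the quasi-join theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi's quasi-join theorem concerns the radial ends of properly convex real
projective orbifolds that are convex but neither properly convex nor complete
affine. It asserts that such an end is quasi-joined, given an eigenvalue
condition and a condition on the virtual center. We show that the statement
in arXiv:1507.00809 is false: a nonuniform lattice in $\SL(3,\bR)$ gives a
counterexample. We then prove it in every case in which it is true, by giving
a necessary and sufficient condition. The proof treats the end as the graph
of a convex function. It uses no Riemannian foliations, syndetic hulls or
Benoist theory, and it does not separate the discrete and indiscrete cases.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preliminary definitions}
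Our terminology is that of \cite{C3}. Let $\orb$ be a strongly tame properly
convex real projective $n$-orbifold with radial or totally geodesic ends, and
let $\Omega\subset\SI^n$ be the interior of its universal cover. A radial
pseudo-end (p-R-end) $\tilde E$ has a vertex $\bv$ and a group
$\Gamma=\Gamma_{\tilde E}$ fixing $\bv$. The directions at $\bv$ of the radial
lines form a convex open domain $\tilde\Sigma\subset\SI^{n-1}_{\bv}$, on which
$\Gamma$ acts properly discontinuously and cocompactly.

The p-end is \emph{NPCC} if $\tilde\Sigma$ is neither properly convex nor a
complete affine space. In that case $\tilde\Sigma$ is foliated by complete
affine spaces of dimension $i_0>0$ with a common boundary
$\SI^{i_0-1}_\infty$. The leaf space is the interior of a properly convex
compact set $K$ of dimension $m=n-i_0-1\geq1$.

Let $V_\infty\subset\bR^{n+1}$ be the $(i_0+1)$-dimensional subspace
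determined by $\bv$ and $\SI^{i_0-1}_\infty$. For $g\in\Gamma$, let
$\lambda_{\bv}(g)>0$ be the eigenvalue at $\bv$, and let $\lambda_1(g)$ be the
spectral radius on $\bR^{n+1}/V_\infty$. The \emph{weak middle-eigenvalue
condition} is that $\lambda_1(g)\geq\lambda_{\bv}(g)$ for all $g\in\Gamma$.

From now on we \emph{divide each $g\in\Gamma$ by $\lambda_{\bv}(g)$}, and we
write $\rho$ for the spectral radius. The next definition spells out
\cite[Proposition 4.14(ii), Definition 4.15]{C3}.

\begin{definition}\label{defn-qjoin}
The p-end $\tilde E$ is \emph{quasi-joined} if, possibly for a finite-index
subgroup of $\Gamma$, the following hold in some linear coordinates
$(y,x_0,u,t)\in\bR^m\times\bR\times\bR^{i_0}\times\bR$ with $\bv=[0,0,0,1]$ and
$V_\infty=\{y=0,\ x_0=0\}$.
\begin{itemize}
\item[(Q1)] $K$ is the strict join of a domain $K''\subset\{x_0=0\}$ and the
point $k$ given by $y=0$.
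\item[(Q2)] Each $g$ has the form
\[
\begin{pmatrix}
S(g)&0&0&0\\ 0&1&0&0\\ 0&b_g&O(g)&0\\
0&\alpha(g)+\frac12|b_g|^2&b_g^TO(g)&1
\end{pmatrix},\qquad O(g)\in\mathsf{O}(i_0).
\]
Thus $g$ normalizes the \emph{cusp group} $\CN$ of all such matrices with
$S=I$, $O=I$ and $\alpha=0$.
\item[(Q3)] $\CN$ preserves a properly convex p-end neighborhood whose closure
contains $K''$ and meets the great sphere $\{y=0\}$ only at $\bv$.
\item[(Q4)] (Uniform positive translation.) There is $c>0$ such that
$\alpha(g)\geq c\log(1/\rho(S(g)))$ whenever $\rho(S(g))<1$.
\end{itemize}
\end{definition}

\subsection{Main results}
Write $K=K_1*\cdots*K_l$ as a strict join of indecomposable factors; $l=1$ is
allowed. The virtual center of $\Aut(K)$ is the group $\bR^{l-1}$ of
projective maps acting by a positive scalar on the span of each factor. The
virtual center of $\Gamma$ consists of the elements that centralize a
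finite-index subgroup. Consider two hypotheses.
\begin{itemize}
\item[(H)] The holonomy group of $\orb$ is strongly irreducible, and
$\tilde E$ is an NPCC p-R-end satisfying the weak middle-eigenvalue condition.
\item[(Z)] A subgroup $Z$ of the virtual center of $\Gamma$ acts on $K$ as a
Zariski dense subgroup of the virtual center of $\Aut(K)$.
\end{itemize}
The main theorem of \cite{C3}, Theorem 1.1 there, says that (H) and (Z) force
$\tilde E$ to be quasi-joined. We cannot prove it in this form, because it is
false.

\begin{theorem}\label{thm-counter}
There is a strongly tame properly convex real projective $5$-manifold with
radial ends such that every p-end satisfies {\rm(H)} and {\rm(Z)} and has $K$
a round disk. None of its p-ends is quasi-joined.
\end{theorem}

The following result proves the theorem of \cite{C3}, under its own
hypotheses, in exactly the cases where its conclusion holds.

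\begin{theorem}\label{thm-main}
Assume {\rm(H)} and {\rm(Z)}. There is exactly one factor $K_j$ on whose span
in $\bR^{n+1}/V_\infty$ every element of $Z$ has the same eigenvalue as at
$\bv$. The p-end $\tilde E$ is quasi-joined if and only if this factor is a
point.
\end{theorem}

We deduce it from a criterion that does not involve (Z). Call $\tilde E$
\emph{conformal} if $\Gamma$ acts on $\SI^{i_0-1}_\infty$ through a relatively
compact group of projective maps.

\begin{theorem}\label{thm-criterion}
Assume {\rm(H)}. Then $\tilde E$ is quasi-joined if and only if it is
conformal.
\end{theorem}

A group has \emph{property} (NS) if, for each solvable normal subgroup $N$ of
a finite-index subgroup, there is a finite-index subgroup $\Gamma'$ in which
$N\cap\Gamma'$ is central. Virtually abelian groups are examples.

\begin{corollary}\label{cor-cases}
Assume {\rm(H)}. Then $\tilde E$ is quasi-joined in each of these cases:
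{\rm(a)} {\rm(Z)} holds and $K$ is a simplex; {\rm(b)} $i_0=1$;
{\rm(c)} $\Gamma$ has property {\rm(NS)}.
\end{corollary}

The argument of \cite{C3} first constructs $\CN$. For this it uses the
classification of complete affine ends, and, when $\Gamma$ acts indiscretely
on $K$, the theories of Molino, Carri\`ere and Fried--Goldman. It then
computes with matrices and applies Benoist's structure theory. Its Similarity
Lemma \cite[Lemma 4.6]{C3} implies conformality, and that is what fails in our
example. Here $\CN$ is found last, as the symmetry group of a limiting
paraboloid.

Choi has since reworked the subject in \cite[Chapter 7]{CM}. I have not been
able to check the statements of that chapter. As I remember it, it follows the
same route, uses (NS) in place of (Z), and notes that some solvable ends are
not quasi-joined. I claim no priority for the statement of
Corollary~\ref{cor-cases}(c) or for the existence of such ends.

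Several other ideas are borrowed. Describing an end as a graph follows
Cooper--Long--Tillmann \cite{CLT} and Ballas--Cooper--Leitner \cite{BCL}; the
latter classify generalized cusps, which have virtually nilpotent groups.
Normalizing sublevel sets by ellipsoids and touching by paraboloids are
standard for the Monge--Amp\`ere equation \cite{Caf}.
Lemma~\ref{lem-det} is a variant of \cite[Proposition 3.5]{C3}.
Proposition~\ref{prop-cone} is modelled on Vey's theorem that divisible affine
domains are cones \cite{Vey}. The idea of viewing a nonuniform quotient of the
cone of positive matrices as a projective orbifold is credited in \cite{C1} to
Cooper and Long, for $\SL(3,\bZ)$, whose end is not radial.

\subsection{Outline}
In Section~\ref{sec-prelim} we write $\Omega$ as the region above a convex
function. In Section~\ref{sec-mec} we show that this function grows
quadratically along the leaves, and we take its Legendre transform. In
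Section~\ref{sec-conformal} we prove Theorem~\ref{thm-criterion} by a volume
argument and an averaging argument. Section~\ref{sec-center} derives
Theorem~\ref{thm-main} and Corollary~\ref{cor-cases}, and
Section~\ref{sec-counter} gives the counterexample. No result of \cite{C3} is
used in the proofs.

\section{Preliminaries}\label{sec-prelim}

\subsection{Convexity and convex cones}
For an open properly convex cone $D$, write $x\leq x'$ if $x'-x\in\bar D$, and
let $D^*$ be the open dual cone. We use four classical facts.
\begin{itemize}
\item[(F1)] If a linear automorphism $g$ preserves $D$, then
$\ell\circ g=\rho(g)\ell$ for some nonzero $\ell\in\overline{D^*}$
(Perron--Frobenius; see \cite{Bir}).
\item[(F2)] A compact convex body in $\bR^d$ contains an ellipsoid, and lies in
the concentric dilate of that ellipsoid by the factor $d$ (John \cite{John}).
\item[(F3)] The function $\psi(x)=\log\int_{D^*}e^{-\ell(x)}\,d\ell$ is smooth
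on $D$, has positive definite Hessian, and tends to $+\infty$ at $\partial D$.
It satisfies $\psi\circ g=\psi-\log|\det g|$ for linear automorphisms $g$ of
$D$ (Vinberg \cite{Vin}).
\item[(F4)] The decomposition of $D$ as a direct sum of indecomposable cones
is unique, so automorphisms permute the summands. Indeed, each extreme ray
lies in a summand, so any two decompositions have a common refinement.
\end{itemize}
For $x\in D$, the set $\{x':-x\leq x'\leq x\}$ is the unit ball of a norm. So
if $g$ preserves $D$ and $gx\leq sx$, then $\rho(g)\leq s$. Likewise, the
automorphisms that send some point of a compact subset of $D$ into a compact
subset of $D$ are bounded, and so are their inverses.

The letters $c$ and $M$ denote positive constants that may change from line to
line.

\subsection{The end as a graph}
Let $\cC$ be the open cone over $\Omega$, and regard $\bv$ as a vector in
$\bar\cC$. Then $\cC+\bR_+\bv\subset\cC$. Let $T$ be the image of $\cC$ in
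$\bR^{n+1}/\bR\bv$.

\begin{lemma}\label{lem-alldirections}
$\tilde\Sigma=T/\bR_+$.
\end{lemma}

\begin{proof}
Since $\tilde\Sigma$ is open in $T/\bR_+$, it suffices to show that it is
closed. Take a radial p-end neighborhood $U$ that is closed in $\Omega$ and is
bounded by a cross-section $S$ with $S/\Gamma$ compact. Let $a_j\to a$ in
$\cC$, with $[a_j+t_j\bv]\in S$. If $t_j\leq0$ infinitely often, then
$[a]\in U$. Otherwise, the inequalities
$(1-\eps_j)a\leq a_j\leq(1+\eps_j)a$, with $\eps_j\to0$, remain true when
$t_j\bv$ is added to $a$ and $a_j$. So the Hilbert distance from $[a+t_j\bv]$
to $S$ tends to $0$. By cocompactness, all points within some fixed distance
of $S$ have their directions in $\tilde\Sigma$.
\end{proof}

Put $W=V_\infty/\bR\bv$ and $Q=\bR^{n+1}/V_\infty$, and let $D\subset Q$ be the
open cone over the interior of $K$. Choose a splitting
$\bR^{n+1}=Q\oplus W\oplus\bR\bv$, with coordinates $(x,u,t)$, and a Euclidean
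norm. Then
\[ T=D\times W,\qquad \cC=\{(x,u,t):x\in D,\ t>f(x,u)\}. \]
The function $f$ is finite because $\cC$ contains no line. It is convex and
homogeneous of degree one, hence subadditive. Each $g\in\Gamma$ has the form
\begin{equation}\label{eqn-form}
g(x,u,t)=\big(g_Qx,\ A_gu+b_gx,\ t+\xi_g(u)+\tau_g(x)\big).
\end{equation}
For the induced action on $T$, which is properly discontinuous, we have
\begin{equation}\label{eqn-f}
f(g(x,u))=f(x,u)+\xi_g(u)+\tau_g(x).
\end{equation}
The weak middle-eigenvalue condition says that $\rho(g_Q)\geq1$. Conformality
says that the maps $A_g$ are similarities for some Euclidean norm on $W$.

We call a subset of $\Gamma$ \emph{controlled} if $g_Q$ and $g_Q^{-1}$ are
bounded on it. Fix a point $x_*\in D$.

\section{The weak middle-eigenvalue condition and the growth along leaves}
\label{sec-mec}

We assume (H) in Sections \ref{sec-mec}--\ref{sec-center}. The results of this
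section hold for every choice of splitting and norm, and also for finite-index
subgroups of $\Gamma$.

\subsection{General setting}
The eigenvalue condition is used only in the next lemma.

\begin{lemma}[Height]\label{lem-height}
There is a continuous $\Gamma$-invariant function $h:D\to(0,\infty)$ that is
homogeneous of degree one and nondecreasing for $\leq$. For each compact
$X\subset D$, there are a compact set $P_X\subset T$ and a controlled set of
elements by which every point of $X\times W$ can be moved into $P_X$.
\end{lemma}

\begin{proof}
Let $h(x)=\sup\{s>0: s\,g_Qx_*\leq x\text{ for some }g\in\Gamma\}$. If
$s\,g_Qx_*\leq x\leq Mx_*$, then $1\leq\rho(g_Q)\leq M/s$. So $h$ is finite.
It is clearly positive, invariant, homogeneous and nondecreasing, and the last
two properties give continuity. The hypersurface $\{h=1\}\times W$ is
equivariantly homeomorphic to $\tilde\Sigma$, so $\Gamma$ acts cocompactly on
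it. Scaling gives $P_X$. The elements used send a point of $X$ into a compact
subset of $D$, so they form a controlled set.
\end{proof}

\begin{lemma}\label{lem-det}
On a controlled set, $|\det A_g|$ is bounded above and away from $0$.
\end{lemma}

\begin{proof}
Apply (F1) to $\cC$ to get $\ell$. If $\ell(\bv)\neq0$, then $\rho(g)=1$.
Otherwise $\ell$ descends to a form that is nonnegative on $D\times W$. It then
vanishes on $W$, so $\rho(g)\leq\rho(g_Q)$. Hence
$\rho(A_g)\leq\max\{1,\rho(g_Q)\}$. The same holds for $g^{-1}$.
\end{proof}

\subsection{The main estimate}

\begin{proposition}[Quadratic growth]\label{prop-growth}
\
\begin{itemize}
\item[(i)] $A_g$ and $A_g^{-1}$ are bounded on each controlled set.
\item[(ii)] For $x$ in a compact subset of $D$ and all $u\in W$,
\[ c|u|^2-M\leq f(x,u)\leq M(1+|u|^2). \]
\end{itemize}
\end{proposition}

\begin{proof}
For $p\in T$ and $w\in W$, put $\delta(p;w)=f(p+w)+f(p-w)-2f(p)$. By
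\eqref{eqn-f},
\begin{equation}\label{eqn-delta}
\delta(gp;A_gw)=\delta(p;w).
\end{equation}
The function $\delta(p;\cdot)$ is convex and even, and it vanishes at $0$. It
is unbounded on each line through $0$. Otherwise $f$ would be affine on a
line, and $\bar\cC$ would contain a line.

\emph{Step 1: touching from above and below.}
A form in $\cC^*$ provides an affine function whose difference $F$ from
$f(x_*,\cdot)$ is proper and has minimum $0$. Let $R\geq4$. By (F2), there are
$a\in W$ and a positive definite quadratic form $q$ with
\[ \{q(u-a)\leq R\}\subset\{F\leq R\}\subset\{q(u-a)\leq i_0^2R\}. \]
On $\{q(u-a)\leq R\}$, the function $F(u)-4q(u-a)$ is nonnegative at $a$ and
negative where $q(u-a)>R/4$. So it has a maximum point $u_1$ with
$q(u_1-a)\leq R/4$.

Put $\eps=1/(4i_0^2)$. On $\{q(u-a)\leq4i_0^2R\}$, the function
$F(u)-\eps q(u-a)$ is nonpositive at a zero of $F$ and positive where $F>R$. So
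it has a minimum point $u_2$ with $q(u_2-a)\leq i_0^2R$. Comparing the values
at $u_i$ and $u_i\pm w$ gives, whenever $q(w)\leq R/4$,
\[
\delta((x_*,u_1);w)\leq8q(w),\qquad \delta((x_*,u_2);w)\geq2\eps q(w).
\]

\emph{Step 2: comparing determinants.}
By Lemma~\ref{lem-height}, move $(x_*,u_i)$ to a point $p_i\in P:=P_{\{x_*\}}$
by an element $g_i$ of a fixed controlled set. Put $q_i=q\circ A_{g_i}^{-1}$.
Then
\begin{equation}\label{eqn-touch}
\begin{aligned}
\delta(p_1;w)&\leq8q_1(w)&&\text{if }q_1(w)\leq R/4,\\
\delta(p_2;w)&\geq2\eps q_2(w)&&\text{if }q_2(w)\leq R/4.
\end{aligned}
\end{equation}
Since $P$ is compact, there are $r,r'>0$ such that, for all $p\in P$, we have
$\delta(p;w)>8$ when $|w|\geq r$, and $\delta(p;w)<2\eps$ when $|w|\leq r'$.
Taking $q_i(w)=1$ in \eqref{eqn-touch} gives
\[ q_1(w)\geq|w|^2/r^2,\qquad q_2(w)\leq|w|^2/r'^2. \]
By Lemma~\ref{lem-det}, the ratio $\det q_1/\det q_2$ is bounded above
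independently of $R$. Hence both $q_1$ and $q_2$ lie between $c|w|^2$ and
$M|w|^2$, independently of $R$. Let $R\to\infty$ along a subsequence. We obtain
points $p_1,p_2\in P$ with
\begin{equation}\label{eqn-twopoints}
\delta(p_1;w)\leq M|w|^2,\qquad\delta(p_2;w)\geq c|w|^2
\qquad\text{for all }w\in W.
\end{equation}

\emph{Step 3: passing to all points.}
Let $p=(x,u)$ and $p'=(x',u')$ lie in $T$, and take $s>0$ with $x-sx'\in D$.
Subadditivity gives $f(p\pm w)\leq sf(p'\pm w/s)+f(p-sp')$. Therefore
\[
\delta(p;w)\leq s\,\delta(p';w/s)+2\big(sf(p')+f(p-sp')-f(p)\big).
\]
Let $X\subset D$ be compact. Apply this inequality to the pairs $(p,p_1)$ and
$(p_2,p)$, and use \eqref{eqn-twopoints}. We get
\begin{equation}\label{eqn-allpoints}
c|w|^2-\beta(p)\leq\delta(p;w)\leq M|w|^2+\beta(p)
\qquad(p\in X\times W),
\end{equation}
where $c$ and $M$ depend only on $X$, and $\beta$ is locally bounded.

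Given a controlled set, choose $X$ containing $x_*$ and all the points
$g_Qx_*$. Take $p=(x_*,0)$ in \eqref{eqn-delta}, and let $w\to\infty$ along a
ray. Then \eqref{eqn-allpoints} gives $c|A_gw|^2\leq M|w|^2$ and
$c|w|^2\leq M|A_gw|^2$. This proves (i).

By (i), \eqref{eqn-delta} and Lemma~\ref{lem-height}, we may now take $\beta$
constant in \eqref{eqn-allpoints}. Convexity gives $f(x,u)\geq-M(1+|u|)$ for
$x\in X$. So (ii) follows from the identities
\begin{align*}
f(x,2u)&=\delta((x,u);u)+2f(x,u)-f(x,0),\\
f(x,u)&=\delta((x,0);u)+2f(x,0)-f(x,-u).\qedhere
\end{align*}
\end{proof}

\subsection{The Legendre transform}
For $x\in D$ and $\eta\in W^*$, define
\[
\Phi(x,\eta)=\min_{u\in W}\big(f(x,u)-\eta(u)\big),\qquad
g\eta=(\eta+\xi_g)\circ A_g^{-1}.
\]
The second formula describes the action of $\Gamma$ on the forms $t-\eta(u)$ on
$V_\infty$. The benefit of the transform is that $\Gamma$ acts on $D\times W^*$
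factor by factor. The function $\Phi$ is convex and homogeneous in $x$, and
concave in $\eta$. By Proposition~\ref{prop-growth} and \eqref{eqn-f},
\begin{gather}
-M(1+|\eta|^2)\leq\Phi(x,\eta)\leq M-c|\eta|^2
\quad\text{locally uniformly in }x,\label{eqn-Phibound}\\
\Phi(g_Qx,g\eta)=\Phi(x,\eta)+\tau_g(x)-(g\eta)(b_gx).\label{eqn-law}
\end{gather}
Being separately convex or concave and locally bounded, $\Phi$ is continuous.

\begin{lemma}\label{lem-legendre}
$\Gamma$ acts properly discontinuously and cocompactly on $\{h=1\}\times W^*$.
Moreover, whenever $x\pm2e\in\bar D$,
\begin{equation}\label{eqn-second}
0\leq\Phi(x+e,\eta)+\Phi(x-e,\eta)-2\Phi(x,\eta)\leq Mh(x).
\end{equation}
\end{lemma}

\begin{proof}
Relate $(x,u)$ to $(x,\eta)$ when $\eta$ is a subgradient of $f(x,\cdot)$ at
$u$. This relation is $\Gamma$-invariant, and each point of either space is
related to some point of the other. By Proposition~\ref{prop-growth}(ii), it
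matches relatively compact sets with relatively compact sets. So properness
and cocompactness pass from $\{h=1\}\times W$ to $\{h=1\}\times W^*$.

The middle term of \eqref{eqn-second} is homogeneous in $(x,e)$, and it is
$\Gamma$-invariant by \eqref{eqn-law}. So we may confine $(x,\eta)$ to a compact
set. Then $x\pm e$ also lie in a compact subset of $D$.
\end{proof}

Let $\cL$ be the set of locally uniform limits on $D$ of the functions
$-\Phi(\cdot,\eta_j)/|\eta_j|^2$, for sequences $\eta_j\to\infty$.

\begin{lemma}[Limit forms]\label{lem-limit}
Every sequence $\eta_j\to\infty$ has a subsequence that defines an element of
$\cL$. The set $\cL$ is a compact set of linear forms on $Q$ that are positive
on $D$. If $\eta_j$ defines $\ell\in\cL$ and $\eta_j/|\eta_j|\to\theta$, then
\begin{equation}\label{eqn-L}
|\theta\circ A_g^{-1}|^{-2}\ \ell\circ g_Q^{-1}\in\cL
\qquad\text{for all }g\in\Gamma.
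\end{equation}
\end{lemma}

\begin{proof}
The functions are concave, and they are locally bounded by
\eqref{eqn-Phibound}, so they subconverge. By \eqref{eqn-second}, a limit $\ell$
has vanishing second differences. Being homogeneous, it is linear. By
\eqref{eqn-Phibound}, it is positive on $D$, and $c\leq\ell(x_*)\leq M$. A set
of limit points is closed, so $\cL$ is compact. Finally, \eqref{eqn-law} shows
that the sequence $g\eta_j$ defines the form in \eqref{eqn-L}.
\end{proof}

\section{The conformal ends}\label{sec-conformal}

In this section we suppose that $\tilde E$ is conformal. Choose the norm so
that $|A_gu|=a_g|u|$ for all $g$ and $u$.

\subsection{The leaf space}

\begin{proposition}[$K$ is a cone]\label{prop-cone}
We have $a_g=1$ for all $g$. There is a decomposition $Q=Q''\oplus\bR e_0$ in
which $g_Q=S(g)\oplus1$ and $D=D''+\bR_+e_0$, for an open properly convex cone
$D''\subset Q''$. The function $h$ is bounded on $e_0+D''$.
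\end{proposition}

\begin{proof}
By \eqref{eqn-L}, the action $\ell\mapsto a_g^2\,\ell\circ g_Q^{-1}$ preserves
$\cL$. So it fixes the centroid $x_0$ of the convex hull of $\cL$. Thus $x_0$ is
positive on $D$, and $x_0\circ g_Q=a_g^2x_0$. Put $Q''=\ker x_0$ and
$D_1=D\cap\{x_0=1\}$. Then $D_1$ is an $m$-dimensional convex domain containing
no line. The group $\Gamma$ acts on it by the affine maps
$\bar g=a_g^{-2}g_Q$, and
\begin{equation}\label{eqn-h}
h\circ\bar g=a_g^{-2}h .
\end{equation}

Let $\Lambda\subset Q''^*$ be the open cone of forms that are positive on the
nonzero recession directions of $D_1$. After choosing an origin, we view them
as functions on $\bar D_1$. For $\psi$ as in (F3), the map
$y\mapsto-d\psi_y|_{Q''}$ is an equivariant open embedding $D_1\to\Lambda$. It
is onto. Indeed, $\omega\in\Lambda$ grows linearly on $D_1$, while
$\psi(y)\geq-(m+1)\log|y|-M$. So $\omega+\psi$ has a minimum in $D_1$. By
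Lemma~\ref{lem-legendre}, $\Gamma$ therefore acts properly discontinuously and
cocompactly on $\Lambda\times W^*$.

For $\omega\in\Lambda$, consider the compact convex body
\[ \Cp(\omega)=\{y\in\bar D_1:\ \omega(y)\leq\min\nolimits_{\bar D_1}\omega+1\}. \]
Let $H(\omega)$ be the supremum of $h$ on $\Cp(\omega)\cap D_1$. It is finite,
because $h$ is nondecreasing. The density
\[ \nu(\omega)=\mathrm{vol}\,\Cp(\omega)\cdot H(\omega)^{-i_0/2} \]
is positive, measurable and locally bounded. The measure
$\nu(\omega)\,d\omega\,d\eta$ is $\Gamma$-invariant. To see this, note that $g$
scales $\mathrm{vol}\,\Cp$ and $d\omega$ by reciprocal factors. It scales
$H^{-i_0/2}$ by $a_g^{i_0}$, by \eqref{eqn-h}, and it scales $d\eta$ by
$a_g^{-i_0}$.

Let $o$ be a minimum point of $\omega$ on $\bar D_1$. By convexity,
\begin{equation}\label{eqn-caps}
o+\tfrac12(\Cp(\omega)-o)\subset\Cp(2\omega)\subset\Cp(\omega).
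\end{equation}
Hence $2^m\,\mathrm{vol}\,\Cp(2\omega)\geq\mathrm{vol}\,\Cp(\omega)$ and
$H(2\omega)\leq H(\omega)$. So the Jacobian of the map
$(\omega,\eta)\mapsto(2\omega,\eta)$ with respect to our measure is at least $1$.
But this map commutes with $\Gamma$, so it induces a homeomorphism of the
quotient, which has finite mass. Therefore both inequalities are equalities
almost everywhere.

Choose $\omega$ so that they are equalities at $2^j\omega$ for all $j\in\bZ$.
Then the first inclusion in \eqref{eqn-caps} is an equality for each
$2^j\omega$. These caps exhaust $\bar D_1$, so $D_1$ is a cone with vertex
$e_0:=o$. Also $H(2^j\omega)$ is independent of $j$, so $h$ is bounded on $D_1$.
Applying \eqref{eqn-h} to the powers of $g$ gives $a_g=1$. The vertex is unique
because $D_1$ contains no line, so $\Gamma$ fixes it. Put $D''=D_1-e_0$.
\end{proof}

This gives (Q1). From now on we write $\Phi(y,\eta)$ for $\Phi(e_0+y,\eta)$ and
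$f(y,u)$ for $f(e_0+y,u)$, and we order $Q''$ by $D''$. The group $\Gamma$ acts
cocompactly on $D''\times W^*$, and by isometries on $W^*$.

\subsection{Splitting the end}

\begin{lemma}[Splitting]\label{lem-split}
The splitting of $\bR^{n+1}$ can be chosen so that the following hold.
\begin{itemize}
\item[(i)] $b_g$ and $\tau_g$ vanish on $Q''$ for all $g$.
\item[(ii)] $\Phi(y,\eta)$ is nonincreasing in $y$.
\item[(iii)] $\Phi(y,\eta)-\Phi(y',\eta)$ is bounded for $y,y'$ in a compact
subset of $D''$ and all $\eta\in W^*$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $h$ is bounded on $e_0+D''$, the second differences \eqref{eqn-second} in
the variable $y$ are at most a constant $M$. The second differences in $\eta$
with a step of given length are also bounded, by \eqref{eqn-law} and
cocompactness.

The function $\phi(s)=\Phi(sy,\eta)$ is convex. Its right derivative satisfies
\[
\tfrac s4\big(\phi'(\tfrac{5s}4)-\phi'(\tfrac{3s}4)\big)
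\leq\phi(\tfrac{3s}2)+\phi(\tfrac s2)-2\phi(s)\leq M.
\]
That is, $\phi'(5s/3)-\phi'(s)\leq3M/s$. Summing a geometric series shows that
$r(y,\eta)=\lim_{s\to\infty}\Phi(sy,\eta)/s$ is finite, and that
\begin{equation}\label{eqn-slope}
0\leq r(y,\eta)-\phi'(s)\leq8M/s .
\end{equation}
The limit $r$ is convex and homogeneous in $y$, and concave in $\eta$. Its
second differences in each variable vanish. So
$r(y,\eta)=r_0(y)-\eta(r_1y)$, with $r_0$ and $r_1$ linear. Replacing $(u,t)$ by
$(u-r_1y,\,t-r_0(y))$ replaces $\Phi$ by $\Phi-r$. We may thus assume $r=0$.

Put $x=e_0+sy$ in \eqref{eqn-law}, divide by $s$, and let $s\to\infty$. This
gives $\tau_g(y)=(g\eta)(b_gy)$ for all $\eta$, which is (i). For $y'\in D''$,
convexity gives
\[
\Phi(y+y',\eta)\leq(1-\eps)\Phi\big(y/(1-\eps),\eta\big)+\eps\,\Phi(y'/\eps,\eta).
\]
Letting $\eps\to0$ proves (ii). By \eqref{eqn-slope},
$|\Phi(sy,\eta)-\Phi(y,\eta)|\leq8M|\log s|$. In a compact subset of $D''$ we
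have $y/s\leq y'\leq sy$ for a fixed $s$, so (iii) follows from (ii).
\end{proof}

Write $b_g$ and $\tau_g$ for $b_ge_0$ and $\tau_g(e_0)$. Then \eqref{eqn-law}
becomes
\begin{equation}\label{eqn-law2}
\Phi(S(g)y,g\eta)=\Phi(y,\eta)+\tau_g-(g\eta)(b_g).
\end{equation}

\begin{proposition}[Normal form]\label{prop-normal}
There are coordinates in which {\rm(Q2)} holds and
\begin{equation}\label{eqn-normal}
f(y,u)=\varphi(y)+\tfrac12|u|^2+O(1)\qquad\text{on }D''\times W.
\end{equation}
Here $\varphi$ is convex and nonincreasing, and
$\varphi(S(g)y)=\varphi(y)+\alpha(g)$.
\end{proposition}

\begin{proof}
Let $\kappa\geq0$ be a smooth radial function on $W^*$ with compact support and
integral $1$. Let $\Phi_R$ be the convolution of $\Phi$ in the variable $\eta$
with $R^{-i_0}\kappa(\cdot/R)$. This convolution commutes with isometries and
fixes affine functions, so $\Phi_R$ also satisfies \eqref{eqn-law2}.

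Fix $y_*\in D''$. By \eqref{eqn-Phibound}, the $j$-th derivatives of
$\Phi_R(y_*,\cdot)$ are $O(R^{2-j})$ on bounded sets. By
Lemma~\ref{lem-split}(iii), the difference $\Phi_R(y,\cdot)-\Phi_R(y_*,\cdot)$ is
bounded, and its gradient is $O(1/R)$. So Taylor's formula gives, locally
uniformly,
\[
\Phi_R(y,\eta)=\Phi_R(y_*,0)+\varphi_R(y)-\eta(u_R)-q_R(\eta)+O(1/R).
\]
Here $u_R\in W$, and the $q_R$ are bounded quadratic forms. The functions
$\varphi_R(y)=\Phi_R(y,0)-\Phi_R(y_*,0)$ are convex, nonincreasing and locally
bounded. Along a sequence $R\to\infty$, we have $q_R\to q$ and
$\varphi_R\to\varphi$. Put $\Psi(y,\eta)=\varphi(y)-q(\eta)$. Then
\[
\Psi(S(g)y,g\eta)=\Psi(y,\eta)+\tau_g-(g\eta)(b_g)+\lim\,(g\eta-\eta)(u_R).
\]
The functions $(g,\eta)\mapsto(g\eta-\eta)(u)$, for $u\in W$, form a
finite-dimensional space. Such a space is closed under pointwise limits, so
the last term equals $(g\eta-\eta)(u_0)$ for some $u_0\in W$.

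Replace the coordinate $u$ by $u-x_0u_0$. This adds $\eta(u_0)$ to $\Phi$.
Afterwards $\Phi$ and $\Psi$ satisfy the same law \eqref{eqn-law2}. So
$\Phi-\Psi$ is invariant, and it is bounded by cocompactness. By
\eqref{eqn-Phibound}, $q$ is positive definite.

Separating the variables in the law for $\Psi$ gives a constant $\alpha(g)$ with
\[
\varphi(S(g)y)=\varphi(y)+\alpha(g),\qquad
q(g\eta)-q(\eta)=(g\eta)(b_g)+\alpha(g)-\tau_g .
\]
The quadratic terms show that $q$ is invariant under the linear parts. Take
$q=\frac12|\cdot|^2$ as the Euclidean structure, and identify $W^*$ with $W$.
Then $O(g):=A_g$ is orthogonal. The linear and constant terms give
$\xi_g(u)=\langle b_g,A_gu\rangle$ and $\tau_g=\alpha(g)+\frac12|b_g|^2$. This is
(Q2). Finally, $f(y,u)=\sup_\eta\big(\Phi(y,\eta)+\eta(u)\big)$ gives
\eqref{eqn-normal}.
\end{proof}

\subsection{Joins and quasi-joins}
Strong irreducibility is used only in the next lemma.

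\begin{lemma}[No joins]\label{lem-nojoin}
There is $c_1>0$ with $\varphi(y/2)-\varphi(y)\geq c_1$ for all $y\in D''$.
\end{lemma}

\begin{proof}
The left side is continuous, nonnegative and invariant, so it attains its
minimum. Suppose that it vanishes at $y_1$. Being convex and nonincreasing,
$\varphi$ is constant on $\{sy_1:s\geq1/2\}$. Every $y$ satisfies $y\leq sy_1$
for large $s$, so $\varphi$ is bounded below.

Hence $\Phi_\infty(\eta)=\inf_y\Phi(y,\eta)$ is finite. It is concave, and thus
continuous. By \eqref{eqn-law2}, the function $\Phi-\Phi_\infty\geq0$ is
invariant, so it has a maximum point $(y_2,\eta_2)$. On $D''\times\{\eta_2\}$ it
is convex, attains its maximum, and has infimum $0$. So the maximum is $0$.

Thus $\Phi$ and $f$ are independent of $y$. Therefore $\cC$ is the direct sum
of $D''$ and a cone in the subspace $\{y=0\}$. By (F4), a finite-index subgroup
of the holonomy group of $\orb$ is reducible. This contradicts (H).
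\end{proof}

\begin{proof}[The proof of Theorem \ref{thm-criterion}]
A quasi-joined p-end is conformal by (Q2). For the converse, we already have
(Q1) and (Q2).

Suppose that $\rho(S(g))<r<1$. For large $j$ we have $S(g)^jy\leq r^jy$. By
Lemma~\ref{lem-nojoin},
\[
j\,\alpha(g)=\varphi(S(g)^jy)-\varphi(y)\geq\varphi(r^jy)-\varphi(y)
\geq c_1\lfloor j\log_2(1/r)\rfloor .
\]
Letting $j\to\infty$ and then $r\to\rho(S(g))$ gives (Q4).

In the affine chart $x_0=1$, consider
\[ U_s=\{(y,u,t):\ y\in D'',\ t>\varphi(y)+\tfrac12|u|^2+s\}. \]
This set is convex, and it is invariant under $\Gamma$ and $\CN$. An invariant
cross-section of the radial lines is the graph of $f$ plus an invariant
continuous function, and that function is bounded. So \eqref{eqn-normal} shows
that, for large $s$, the set $U_s$ is a p-end neighborhood inside $\Omega$. In
particular it is properly convex.

Its closure contains $K''$ because $\varphi$ is nonincreasing. By
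Lemma~\ref{lem-nojoin}, $\varphi(y)\to+\infty$ as $y\to0$. So the closure has no
point with $y=0$ and $x_0>0$. A vector of $\bar\cC$ with $y=0$ and $x_0=0$ is a
recession direction of the epigraph of $f(x_*,\cdot)$. By quadratic growth, it
is a nonnegative multiple of $\bv$. This proves (Q3).
\end{proof}

\section{The virtual center}\label{sec-center}

\begin{lemma}\label{lem-central}
If $z$ lies in the virtual center of $\Gamma$, then $A_z=I$.
\end{lemma}

\begin{proof}
Let $z$ centralize the finite-index subgroup $\Gamma'$. Apply
Lemma~\ref{lem-legendre} to $\Gamma'$ and the points $(x_*,\eta)$. It shows that
every $\eta\in W^*$ equals $g\eta_0$, with $\eta_0$ in a fixed compact set and
$g$ in a fixed controlled subset of $\Gamma'$. Then
\[ z\eta-\eta=gz\eta_0-g\eta_0=(z\eta_0-\eta_0)\circ A_g^{-1}. \]
This is bounded, by Proposition~\ref{prop-growth}(i). An affine map with bounded
displacement is a translation.
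\end{proof}

\begin{proof}[The proof of Theorem \ref{thm-main}]
Let $Q_i\subset Q$ be the span of $K_i$. Each $z\in Z$ acts on $Q_i$ by a
positive scalar $s_i(z)$. By Lemma~\ref{lem-central} and \eqref{eqn-L}, all
powers of $z_Q$ preserve the compact set $\cL$. So $s_i(z)=1$ whenever some
element of $\cL$ is nonzero on $Q_i$, and there is at least one such $i$.

By Zariski density, some $z_0\in Z$ has pairwise distinct scalars $s_i(z_0)$.
Hence there is exactly one index $j$ with $s_j\equiv1$ on $Z$. Moreover, the
elements of $\cL$ vanish on $Q_i$ for $i\neq j$.

Suppose that $K_j$ is a point. Then $\cL\subset[c,M]\,\ell_0$ for a single form
$\ell_0$. By \eqref{eqn-L}, each $g\in\Gamma$ satisfies
$\ell_0\circ g_Q=\chi(g)\ell_0$ for some $\chi(g)>0$, and
\[
c/M\leq\chi(g)\,|\theta\circ A_g^{-1}|^2\leq M/c
\qquad\text{for all unit }\theta\in W^*.
\]
So the group of maps $\chi(g)^{-1/2}A_g$ is bounded. Thus $\tilde E$ is
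conformal, and it is quasi-joined by Theorem~\ref{thm-criterion}.

Conversely, suppose that $\tilde E$ is quasi-joined. Then the point $k$ is one
of the factors. By (Q2), a power of $z_0$ acts trivially on its span. So
$K_j=\{k\}$.
\end{proof}

\begin{proof}[The proof of Corollary \ref{cor-cases}]
In case (a), every factor is a point. In case (b), conformality is automatic.

For (c) we use a theorem of Auslander \cite[Theorem 8.24]{Rag}. Let $R$ be a
closed connected solvable normal subgroup of a Lie group $G$. Then the closure
of the image in $G/R$ of a discrete subgroup of $G$ has solvable identity
component.

Take for $G$ the group of all invertible maps of the form \eqref{eqn-form},
with $G/R=\GL(Q)\times\GL(W)$. Let $L$ be the closure of the image of $\Gamma$,
and let $N\subset\Gamma$ be the preimage of the identity component of $L$. Then
$N$ is solvable and normal. By (NS), $N'=N\cap\Gamma'$ is central in some
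finite-index subgroup $\Gamma'$.

As in Lemma~\ref{lem-central}, $W^*$ is covered by the translates of a compact
set under a controlled set. By Proposition~\ref{prop-growth}(i), that controlled
set has relatively compact image in $L$. So it lies in finitely many cosets of
$N'$, and $N'$ acts cocompactly on $W^*$. By Lemma~\ref{lem-central}, $N'$ acts
by translations, and the translation vectors must span $W^*$. Each
$g\in\Gamma'$ commutes with these translations, so $A_g=I$. Hence $\tilde E$ is
conformal.
\end{proof}

\section{The counterexample}\label{sec-counter}

\begin{proof}[The proof of Theorem \ref{thm-counter}]
Let $\Omega\subset\SI^5$ be the properly convex domain of positive definite
symmetric $3\times3$ matrices up to scale. The group $\SL(3,\bR)$ acts on it by
$Y\mapsto gYg^T$. Let $\sigma$ be the Galois involution of $\bQ(\sqrt2)$, and let
$J$ be the antidiagonal matrix with entries $1$. The group
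\[ \{g\in\SL(3,\bZ[\sqrt2]):\ \sigma(g)^TJg=J\} \]
is an arithmetic lattice of $\bQ$-rank one in $\SL(3,\bR)$; see
\cite[\S6.6]{Mor}. Let $\Gamma_0$ be a torsion-free subgroup of finite index,
and put $\orb=\Omega/\Gamma_0$. The holonomy is strongly irreducible, by the
Borel density theorem and the irreducibility of $\mathrm{Sym}^2\bR^3$.

The upper triangular group $B$ is a minimal $\bQ$-parabolic subgroup. Its
rational points have diagonal $(a,\sigma(a)/a,1/\sigma(a))$. So the
$\bQ$-split torus is $\{\mathrm{diag}(s,1,s^{-1})\}$, and $g_{11}/g_{33}$ is a
rational character. Each $Y\in\Omega$ is uniquely
$\mathsf n\,\mathrm{diag}(d_1,d_2,d_3)\,\mathsf n^T$ with $\mathsf n$ upper
triangular and unipotent.

Reduction theory in $\bQ$-rank one \cite[\S17]{Bor} says the following. The
complement of a compact submanifold of $\orb$ is a finite disjoint union of
cusps. After conjugating $\Gamma_0$ by a rational element, a given cusp is
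$\{d_1/d_3>s\}/\Gamma$, with $\Gamma=\Gamma_0\cap B$. The group $\Gamma$ is a
cocompact lattice in $\{g\in B:|g_{11}|=|g_{33}|\}$, and it meets the unipotent
radical of $B$ in a lattice. In particular, $\orb$ is strongly tame. We now
check the hypotheses.

\emph{The end is radial and NPCC.} Put $\bv=e_1e_1^T$. Adding $t\bv$ to $Y$ adds
$t$ to $d_1$ and leaves $\mathsf n$, $d_2$ and $d_3$ unchanged. So
$\{d_1/d_3>s\}$ is foliated by segments ending at $\bv$, each of which starts on
$\{d_1/d_3=s\}$. Modulo $\bv$, the entries $Y_{12}$ and $Y_{13}$ are arbitrary,
and the lower right $2\times2$ block is any positive definite matrix. So
$i_0=2$, and $K$ is a round disk.

\emph{The eigenvalue condition holds.} Before normalization, $g\in\Gamma$ has
eigenvalue $g_{11}^2$ at $\bv$. Its eigenvalues on $Q$ are $g_{22}^2$,
$g_{22}g_{33}$ and $g_{33}^2$. Hence
$\lambda_1(g)\geq g_{33}^2=g_{11}^2=\lambda_{\bv}(g)$.

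\emph{Condition {\rm(Z)} holds.} The virtual center of
$\Aut(K)=\mathsf{PO}(2,1)$ is trivial. An element of the virtual center of
$\Gamma$ centralizes a lattice in the unipotent radical of $B$, and hence the
whole radical. So it has the form $I+tE_{13}$, and it acts trivially on $K$.
Thus the virtual center of $\Gamma$ maps onto that of $\Aut(K)$.

A round disk is not the join of a point and a segment. So (Q1) fails, and the
p-end is not quasi-joined.
\end{proof}

\begin{remark}
Without (Z), the eigenvalue condition does not give conformality even when
$\dim K=1$. Take the cone $\{x_1,x_2>0,\ t>u_1^2/x_1+u_2^2/x_2\}$. Let $\Gamma$
be generated by the maps
\[
u_i\mapsto u_i+\beta_ix_i,\qquad
t\mapsto t+\textstyle\sum_i(2\beta_iu_i+\beta_i^2x_i),
\]
where $(\beta_1,\beta_2)=(\beta,\sigma\beta)$ and $\beta\in\bZ[\sqrt2]$, together
with $(x_i,u_i)\mapsto(a_i^2x_i,a_iu_i)$ for $a_1,a_2=3\pm2\sqrt2$. Then
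$\Gamma$ acts properly discontinuously and cocompactly on $\tilde\Sigma$, and
$\rho(g_Q)\geq1$ for all $g$. But $\mathrm{diag}(a_1,a_2)$ is not a similarity
for any norm. We do not decide whether this model is an end of an orbifold with
strongly irreducible holonomy.
\end{remark}

\end{document}
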